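\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[BDF obstacle schemes of arbitrary order]
{BDF schemes of arbitrary order for parabolic obstacle problems and the American put}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backward differentiation formulas (BDF) are studied for parabolic obstacle problems whose contact set shrinks with time. The second derivatives of the solution jump across the free boundary, and this is commonly expected to limit the order of convergence to two. We show that it does not limit the order in time. On a graded time mesh, the BDF$k$ obstacle schemes with $k\le5$, and explicitly given formulas of every higher order $k$, converge with order $k$ outside a layer whose width is proportional to the time step. The free boundary is not tracked, and each step consists of one complementarity problem. The result holds in any dimension when the free boundary is smooth. For the American put it holds without any regularity assumption: $N$ steps give the price with error $O(N^{-k})$ and the exercise boundary with error $O(N^{3/4-k})$. With centered finite differences of step $h$, the price error is $O(N^{-k}+h^{3/2})$ for all mesh ratios.
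\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the time discretization of the obstacle problem
\begin{equation}\label{eq:1}
 \min\big(v_t+\cA v-f_0,\ v-\varphi(x)\big)=0\quad\text{in }(0,T]\times\Omega,\qquad v(0,\cdot)=v_0,
\end{equation}
with Dirichlet data on the boundary of a Lipschitz domain $\Omega\subset\R^d$, where
\[
 \cA v:=-\dv(a(x)\nabla v)-b(x)\cdot\nabla v+r(x)v .
\]
The main example is the American put in the Black--Scholes model with volatility $\sigma$ and interest rate $r>0$. Let the strike be $1$, let $x$ be the logarithm of the asset price and $t$ the time to maturity. Then
\begin{equation}\label{eq:put}
 a=\tfrac12\sigma^2,\qquad b=r-a,\qquad f_0=0,\qquad v_0(x)=\varphi(x)=(1-e^x)_+ ,
\end{equation}
and $v=\varphi$ exactly on the left of a decreasing curve $x=s(t)$. Both $v_{xx}$ and $v_{tt}$ jump across this curve. A difference formula for $v_t$, whatever its order, therefore has a consistency error of first order there. In addition, $v$ and $s$ are singular at $t=0$.

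The implicit Euler method for such problems is well understood, and its error is of first order; see Johnson \cite{Joh}, Baiocchi \cite{Bai}, and Nochetto, Savar\'e and Verdi \cite{NSV}. For the American put, convergence of finite difference methods goes back to Jaillet, Lamberton and Lapeyre \cite{JLL}, and Lamberton \cite{Lam} proved first order, up to logarithms, for the binomial method. Second order has been observed for the Crank--Nicolson scheme by Forsyth and Vetzal \cite{FV}, with refined steps near $t=0$, and by Reisinger and Whitley \cite{RW}, after a change of the time variable. The BDF2 scheme was applied to options with early exercise in \cite{WFV,Oos}.

The work closest to ours is that of Bokanowski and Debrabant \cite{BD}. They prove unconditional stability of the BDF2 obstacle scheme and an error estimate of order less than one, under regularity assumptions which they leave open for the put. They also propose a BDF3 obstacle scheme. They have no convergence result for it, because BDF3 is not $A$-stable, and in view of the jump of $v_{xx}$ they expect at most second order for the put. Methods that aim at a higher order usually locate the free boundary, and then either fix it by a change of variables, as in Nwankwo and Dai \cite{ND}, or correct the scheme near it, as in Wang, Serkh and Christara \cite{WSC}. We know of no proof of an order above two, for a solution with such a jump, for a scheme that ignores the free boundary.

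In this article we prove that, for the put and for problems with the same monotonicity, the time discretization needs no treatment of the free boundary. Let $u^N$ be computed by the obstacle scheme of order $k$ on the mesh $t_n=T(n/N)^p$, where $p>4k/3$. Then, for the put,
\[
 |u^N(x)-v(T,x)|\le C(x)\,N^{-k}\qquad\text{for every }x>s(T),
\]
and $k$ can be arbitrarily large.

Section \ref{sec:schemes} introduces the schemes. For $k\le5$ they are the classical ones, and for larger $k$ we give an explicit formula. In Section \ref{sec:est} we prove a stability estimate and the error estimate (Theorem \ref{thm:main}), in any dimension. For stability we use the multipliers of Nevanlinna and Odeh \cite{NO}, which were brought to parabolic equations in \cite{LMV,AL}. The additional terms caused by the obstacle have the right sign because the \emph{exact} solution is monotone in time; nothing of the kind is required of the numerical solution. For consistency we follow Strang's idea \cite{Str} of comparing the scheme with a modified solution. The main step is to construct a modification which has the same contact set as the exact solution and satisfies the scheme up to $O(N^{-k})$.

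Section \ref{sec:models} applies the theorem to the one-phase Stefan problem and to the American put (Theorems \ref{thm:put} and \ref{thm:fd}). The required bounds on the put near expiry are proved in Appendix \ref{app}. Contact sets that grow, and singular free boundaries in dimension $d\ge2$, are not covered. In space we prove order $3/2$, while order two is observed in \cite{BD}.

\section{BDF obstacle schemes}\label{sec:schemes}

\subsection{Formulas of arbitrary order}
A real polynomial $\delta(\zeta)=\sum_{j=0}^q\delta_j\zeta^j$ of degree $q$ is a \emph{formula of order $k$} if $\delta(e^{-z})=z+O(z^{k+1})$ as $z\to0$. We call it \emph{admissible} if there is $\eta\in[0,1)$ such that $\delta(\zeta)$ and $1-\eta\zeta$ have no common zero and
\begin{equation}\label{eq:adm}
 \re\frac{\delta(\zeta)}{1-\eta\zeta}>0\qquad\text{for }|\zeta|<1 .
\end{equation}
In particular $\delta_0>0$. By \cite{NO}, the BDF$k$ formula $\delta(\zeta)=\sum_{j=1}^k(1-\zeta)^j/j$ is admissible for $k=2,3,4,5$, with $\eta=0$, $0.0836$, $0.2879$, $0.8160$.

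For an admissible formula, Dahlquist's theorem \cite{Dah} (see also \cite[Lemma 2.1]{ACYZ}) provides a positive definite quadratic form $\mathcal G$ such that, in any real Hilbert space,
\[
 \Big(\sum_j\delta_je^{n-j},\,e^n-\eta e^{n-1}\Big)\ge\mathcal G(e^n,\dots,e^{n-q+1})-\mathcal G(e^{n-1},\dots,e^{n-q}).
\]
Hence there is $c>0$ such that, if $e^n=0$ for $n\le n_0$,
\begin{equation}\label{eq:G}
 \sum_{n_0<n\le m}\Big(\sum_j\delta_je^{n-j},\,e^n-\eta e^{n-1}\Big)\ge c\|e^m\|^2 .
\end{equation}

It is known that $A(\alpha)$-stable multistep methods of every order exist \cite{GS}. We need the following statement of the same kind.

\begin{prop}\label{prop:formulas}
Let $k\ge2$ and $M=2^{k+2}$. Then
\[
 \delta(\zeta):=1-\zeta+\sum_{j=2}^kc_j(1-\zeta^M)^j,\qquad
 c_j:=\frac1{Mj}\Big(1-\prod_{i=1}^{j-1}\Big(1-\frac1{Mi}\Big)\Big),
\]
is an admissible formula of order $k$.
\end{prop}

\begin{proof}
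Let $y=1-\zeta^M$. Near $\zeta=1$ we have $-\ln\zeta=\sum_{j\ge1}y^j/(Mj)$ and
\[
 1-\zeta=1-(1-y)^{1/M}=\sum_{j\ge1}\frac{y^j}{Mj}\prod_{i=1}^{j-1}\Big(1-\frac1{Mi}\Big).
\]
Thus $\delta(\zeta)=-\ln\zeta+O(y^{k+1})$, which is the order condition.

Now let $|\zeta|=1$ and $u=|1-\zeta|$. Since $0\le c_j\le M^{-2}$ and $|y|\le\min(Mu,2)$, the sum in $\delta$ is bounded by $2^{k-1}\min(u,2/M)^2$. Moreover $|1-\eta\zeta|\le1-\eta+u$ and $\re[(1-\zeta)(1-\eta\bar\zeta)]=(1+\eta)u^2/2$. Therefore
\[
 \re\big[\delta(\zeta)(1-\eta\bar\zeta)\big]\ge u^2\Big(\frac12-2^{k-1}\Big(1-\eta+\frac2M\Big)\Big)\ge0
 \qquad\text{if }1-2^{-k-1}\le\eta<1 .
\]
The strong maximum principle for harmonic functions gives \eqref{eq:adm}. Only finitely many of these $\eta$ produce a common zero.
\end{proof}

\subsection{The scheme}
With $w=v-\varphi$ and $f=f_0-\cA\varphi$, problem \eqref{eq:1} reads
\begin{equation}\label{eq:w}
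 w_t+\cA w=f+\lambda,\qquad w\ge0,\quad\lambda\ge0,\quad\lambda w=0,\qquad w(0)=w_0 .
\end{equation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the duality between $H^{-1}$ and $H_0^1$.

\medskip
\noindent{\bf Assumption (A1).}
The coefficients $a,b,r$ and all their derivatives are bounded, and $a$ is symmetric and uniformly positive definite. The solution belongs to $C([0,T];L^2)\cap C^1((0,T];L^2)$ and takes its values in $H^1$. For every $t\in(0,T]$ we have $f(t)\in H^{-1}$ and $\lambda(t)\in L^2$, and \eqref{eq:w} holds.
\medskip

Fix an admissible formula of order $k\ge2$ and an exponent $p\ge1$. In the spirit of \cite{RW}, we apply the formula with constant steps in the variable $(t/T)^{1/p}$. That is, we set
\[
 t_n:=T(n/N)^p,\qquad\tau_n:=\frac{p\,t_n}{n},\qquad DU^n:=\frac1{\tau_n}\sum_{j=0}^q\delta_jU^{n-j}.
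\]
Fix an integer $n_0\ge0$, independent of $N$, such that $\eta':=\eta\big(1+\frac1{n_0+1}\big)^{p-1}<1$. For BDF3 and $p=5$ one can take $n_0=1$. Then
\begin{equation}\label{eq:ratio}
 \eta\tau_{n+1}\le\eta'\tau_n\quad(n>n_0),\qquad\qquad
 \sum_{n=1}^m\tau_nt_n^{\mu-1}\le C_\mu t_m^\mu\quad(\mu>0).
\end{equation}
The scheme is $u^n=v_0$ for $n\le n_0$ and
\[
 \min\big(Du^n+\cA u^n-f_0(t_n),\ u^n-\varphi\big)=0,\qquad n_0<n\le N .
\]
More precisely, $U^n=u^n-\varphi$ belongs to $K_n:=\{W\in w(t_n)+H_0^1:\ W\ge0\}$, a set which depends only on the Dirichlet data, and
\begin{equation}\label{eq:scheme}
 \langle DU^n+\cA U^n-f(t_n),\,W-U^n\rangle\ge0\qquad\text{for all }W\in K_n .
\end{equation}
Since $\tau_n\le pT/N$, this variational inequality is coercive, hence uniquely solvable, for large $N$.

From now on $N$ is sufficiently large, and sums over $n$ run over $n_0<n\le N$ unless stated otherwise. The constants $C,c>0$ never depend on $N$, $n$ or, later, $h$.

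\section{Stability and error estimate}\label{sec:est}

\subsection{Stability estimate}
Write $\cA=\cA_0+\cA_1$ with $\cA_0y=-\dv(a\nabla y)+y$. Let $|y|_1^2:=\langle\cA_0y,y\rangle$, and let $|\cdot|_{-1}$ be the dual norm. The only properties of $\cA$ used in this subsection are that $\cA_0$ is symmetric, that $|y|_1\ge\|y\|$, and that $|\langle\cA_1y,z\rangle|\le C|y|_1\|z\|$. We set
\[
 \tn e^2:=\max_n\|e^n\|^2+\sum_n\tau_n|e^n|_1^2 .
\]

\begin{lemma}\label{lem:energy}
Let $e^n\in H_0^1$ with $e^n=0$ for $n\le n_0$, and let $\cE^n\in L^2$, $\cF^n\in H^{-1}$ and $Q\ge0$. Suppose that, for all $m\le N$,
\[
 \sum_{n\le m}\tau_n\big\langle De^n+\cA e^n+\cE^n+\cF^n,\ e^n-\eta e^{n-1}\big\rangle\le Q .
\]
Then
\begin{equation}\label{eq:energy}
 \tn e^2\le C\Big(\Big(\sum_n\tau_n\|\cE^n\|\Big)^2+\sum_n\tau_n|\cF^n|_{-1}^2+Q\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $y^n=e^n-\eta e^{n-1}$, $X_m=\max_{n\le m}\|e^n\|^2$ and $Y_m=\sum_{n\le m}\tau_n|e^n|_1^2$. By \eqref{eq:ratio},
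\[
 \sum_{n\le m}\tau_n\langle\cA_0e^n,y^n\rangle
 \ge\sum_{n\le m}\tau_n\Big(\big(1-\tfrac\eta2\big)|e^n|_1^2-\tfrac\eta2|e^{n-1}|_1^2\Big)\ge(1-\eta')Y_m ,
\]
and $\sum_{n\le m}\tau_n|y^n|_1^2\le4Y_m$. Together with \eqref{eq:G}, this gives
\begin{multline*}
 c\|e^m\|^2+(1-\eta')Y_m\le C\sum_{n\le m}\tau_n|e^n|_1X_n^{1/2}+2X_m^{1/2}\sum_n\tau_n\|\cE^n\|\\
 +2Y_m^{1/2}\Big(\sum_n\tau_n|\cF^n|_{-1}^2\Big)^{1/2}+Q .
\end{multline*}
The right-hand side increases with $m$, so a multiple of it bounds $X_m+Y_m$. By Young's inequality, $X_m+Y_m$ is at most $C\sum_{n\le m}\tau_nX_n$ plus the right-hand side of \eqref{eq:energy}. We conclude by the discrete Gronwall lemma.
\end{proof}

\begin{prop}\label{prop:stab}
Let $V^n=w_0$ for $n\le n_0$. For $n>n_0$, let $V^n\in K_n$ and $0\le\Lambda^n\in L^2$ satisfy
\[
 DV^n+\cA V^n=f(t_n)+\Lambda^n+\cE^n+\cF^n,\qquad V^n\ge\eta V^{n-1},
\]
and let $\Lambda^n$ be nonincreasing in $n$. Then $e^n=U^n-V^n$ satisfies \eqref{eq:energy} with $Q=\sum_n\tau_n(\Lambda^n,V^n)$.
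\end{prop}

\begin{proof}
Let $y^n=e^n-\eta e^{n-1}\in H_0^1$. The function
\[
 W=U^n-y^n=(V^n-\eta V^{n-1})+\eta U^{n-1}
\]
is nonnegative, so it belongs to $K_n$. Using it in \eqref{eq:scheme} and subtracting the equation for $V^n$, we get
\[
 \langle De^n+\cA e^n+\cE^n+\cF^n,y^n\rangle\le-(\Lambda^n,y^n).
\]
Summation by parts gives
\[
 \sum_{n\le m}\tau_n(\Lambda^n,y^n)=\sum_{n<m}\big(\tau_n\Lambda^n-\eta\tau_{n+1}\Lambda^{n+1},\,e^n\big)+\tau_m(\Lambda^m,e^m).
\]
By \eqref{eq:ratio} and the monotonicity of $\Lambda^n$, the function paired with $e^n$ lies between $0$ and $\tau_n\Lambda^n$. Since $e^n\ge-V^n$, the sum is at least $-Q$, and Lemma \ref{lem:energy} applies.
\end{proof}

\subsection{Error estimate}
We need two more assumptions.

\medskip
\noindent{\bf Assumption (A2).}
The function $w$ is nondecreasing in $t$, and $\lambda$ is nonincreasing in $t$.

\medskip
\noindent{\bf Assumption (A3).}
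There are exponents $0<\beta\le1$ and $1\le\nu\le2\gamma$, a length $\ell(t)=c_1t^\gamma$, and a continuous function $\rho$ on $(0,T]\times\Omega$, nondecreasing in $t$, with $\{w>0\}=\{\rho>0\}$, such that the following holds. Put
\[
 \xi:=\rho/\ell,\qquad\cC:=\{0<\xi<1\},
\]
and let $\cS$ be the algebra of smooth functions $g$ on $\cC$ such that
\[
 |\partial_t^i\nabla^jg|\le C_{ij}\,t^{-i\nu}\ell(t)^{-j}\qquad\text{for all }i,j\ge0 .
\]
\begin{itemize}
\item[$(i)$] $\cC\subset(0,T]\times\Omega'$ for a compact set $\Omega'\subset\Omega$, $\xi\in\cS$, and $\ell|\nabla\xi|\ge c$ on $\cC$.
\item[$(ii)$] $w=\ell^2\xi^2\alpha$ on $\cC$, where $\alpha\in\cS$ and $\alpha\ge c$.
\item[$(iii)$] $w$ is smooth with respect to $t$ on $\{\rho>0\}$, and for all $j\ge1$
\[
 \|\partial_t^jw(t)\|_{L^2(\{\xi(t,\cdot)>1/2\})}\le C_j\,t^{\beta-1-(j-1)\nu}.
\]
\end{itemize}

Thus the free boundary is smooth on the length scale $\ell(t)$ and the time scale $t^\nu$, and $\nabla^2w$ does jump across it. By $(ii)$ and $(iii)$ we have $\|w_t(t)\|\le Ct^{\beta-1}$.

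\begin{theorem}[error estimate]\label{thm:main}
Assume (A1), (A2) and (A3). Let the formula be admissible of order $k\ge2$, and suppose that
\begin{equation}\label{eq:kappa}
 \kappa:=\nu-1+\frac1p<\frac\beta k .
\end{equation}
Then there are constants $C$ and $C_*$ such that, with $L_n:=\{x:\ 0<\rho(t_n,x)\le C_*/N\}$,
\[
 \max_{1\le n\le N}\|U^n-w(t_n)\|_{L^2(\Omega\setminus L_n)}\le CN^{-k},\qquad
 \max_{1\le n\le N}\|U^n-w(t_n)\|\le CN^{-\min(k,3)} .
\]
\end{theorem}

\begin{rem}
The proof is guided by a series which goes back to Stefan \cite{Ste}. The formal solution of $w_t-w_{xx}=-1_{\{x>s(t)\}}$ that vanishes for $x<s(t)$ is
\[
 w=\sum_{m\ge0}\partial_t^m\,\frac{(x-s(t))_+^{2m+2}}{(2m+2)!}.
\]
Its verification uses only that $\partial_t$ commutes with $\partial_x$. Replacing $\partial_t$ by $D$ therefore gives a formal solution of the discrete equation. As $D$ looks only into the past and $s$ decreases, this solution still vanishes for $x<s(t_n)$. Finitely many terms of such a series will suffice.
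\end{rem}

\subsection{Proof of the error estimate}
Let $\cS_j$ be the set of functions on $(0,T]\times\Omega$ which vanish outside $\cC$ and are equal to $\xi^jg$ on $\cC$, where $g\in\cS$ and $g=0$ for $\xi\ge3/4$. Then $\cS_{j+1}\subset\cS_j$. Each $\cS_j$ is stable under multiplication by $\cS$, which contains $\ell$, $\ell^2t^{-\nu}$ and the coefficients of $\cA$.

For $j\ge1$ the elements of $\cS_j$ are continuous, and their first derivatives in $\cC$ are bounded for $t$ away from $0$. They are therefore locally Lipschitz, and $t^\nu\partial_t$ and $\ell\nabla$ map $\cS_j$ into $\cS_{j-1}$. In particular, an element of $\cS_j$ is of class $W^{j,\infty}_{\rm loc}$ in $t$ for each $x$, and in $x$ for each $t$. For $j\ge2$ and $\xi^jg\in\cS_j$,
\begin{equation}\label{eq:lead}
 \ell^2\cA(\xi^jg)+j(j-1)\,\tilde a\,\xi^{j-2}g\in\cS_{j-1},\qquad\tilde a:=\ell^2a\nabla\xi\cdot\nabla\xi ,
\end{equation}
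and both $\tilde a$ and $1/\tilde a$ belong to $\cS$.

Let $\chi=\chi(\xi)$ be a smooth cut-off function, equal to $1$ for $\xi\le1/2$ and to $0$ for $\xi\ge3/4$. Then $\chi w\in\ell^2\cS_2$ and $F:=(\partial_t+\cA)(\chi w)\in\cS_0$.

\begin{lemma}\label{lem:dec}
There are $G_m\in\ell^{2m+2}\cS_{2m+2}$ and $H_m\in\ell^{2m}\cS_{2k}$, $0\le m<k$, and $R_0\in\ell^2\cS_{k+1}$, such that
\begin{gather}
 \cA G_0=F+H_0,\qquad\cA G_m=-G_{m-1}+H_m\quad(m\ge1),\label{eq:Gm}\\
 w=\sum_{m=0}^{k-1}\partial_t^mG_m+R,\qquad R:=R_0+(1-\chi)w .\label{eq:dec}
\end{gather}
\end{lemma}

\begin{proof}
Let $\xi^jg\in\cS_j$. By \eqref{eq:lead}, the function $G=-\ell^2\xi^{j+2}g/((j+2)(j+1)\tilde a)$ satisfies $\cA G-\xi^jg\in\cS_{j+1}$. Repeating this for the remainder, we find $G\in\ell^2\cS_{j+2}$ with $\cA G-\xi^jg\in\cS_{2k}$. Since powers of $\ell$ commute with $\cA$, this yields \eqref{eq:Gm} by induction on $m$.

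Define $R_0:=\chi w-\sum_m\partial_t^mG_m\in\ell^2\cS_2$, so that \eqref{eq:dec} holds. By \eqref{eq:Gm},
\begin{equation}\label{eq:tele}
 (\partial_t+\cA)\sum_{m=0}^{k-1}\partial_t^mG_m=F+\sum_{m=0}^{k-1}\partial_t^mH_m+\partial_t^kG_{k-1},
\end{equation}
hence $(\partial_t+\cA)R_0\in\cS_k$. Suppose that $R_0=\ell^2\xi^jg\in\ell^2\cS_j$ with $2\le j\le k$. Then $\partial_tR_0\in\cS_{j-1}$, and so $\cA R_0\in\cS_{j-1}$. Now \eqref{eq:lead} shows that $\xi^{j-2}g\in\cS_{j-1}$, that is, $R_0\in\ell^2\cS_{j+1}$. By induction, $R_0\in\ell^2\cS_{k+1}$.
\end{proof}

The size of the step relative to the local time scale is
\begin{equation}\label{eq:omega}
 \omega_n:=\tau_nt_n^{-\nu}=pT^{1/p}N^{-1}t_n^{-\kappa}.
\end{equation}
It decreases with $n$, and $\omega_n\ge c/n$. Let $\omega_*>0$ be a small constant and let $n_1$ be the largest $n$ with $\omega_n>\omega_*$. If $\omega_*$ is small enough, then $n_1>\max(n_0,2kq)$. For $n>n_1$, the interval $I_n:=[t_{n-kq},t_n]$ is contained in $[2^{-p}t_n,t_n]$ and has length at most $kq\tau_n$. We apply $D$ to a function of $t$ through its values at the nodes.

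\begin{lemma}\label{lem:diff}
Let $n>n_1$ and $1\le m,i\le k$. If $g\in W^{m+i,\infty}(I_n)$ has values in $\R$ or in $L^2$, then
\[
 \big|(D^m-\partial_t^m)g(t_n)\big|\le C\,\omega_n^i\,t_n^{-m\nu}\max_{1\le j\le m+i}t_n^{j\nu}\,\|\partial_t^jg\|_{L^\infty(I_n)} .
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_n$ and parametrize $I_n$ by $t(u)=t_n(1+u\,t_n^{\nu-1}/p)^p$, $-kq\omega\le u\le0$. Then $t(-j\omega)=t_{n-j}$ and $\omega t'(-j\omega)=\tau_{n-j}$. The function $\psi=t_n^\nu/t'$ and the function $1/\psi$ are bounded with all their derivatives, uniformly in $n$ and $N$. In the variable $u$,
\[
 t_n^\nu D=X:=\psi\,\delta_\omega,\qquad t_n^\nu\partial_t=Y:=\psi\,\partial_u,\qquad
 \delta_\omega g(u):=\omega^{-1}\sum_j\delta_jg(u-j\omega).
\]
The operators $X$ and $Y$ are uniformly bounded from $W^{j+1,\infty}$ to $W^{j,\infty}$; each use of $\delta_\omega$ shortens the interval by $q\omega$. Since $\delta_\omega-\partial_u$ annihilates polynomials of degree at most $k$, Taylor's formula shows that $X-Y$ has norm $O(\omega^i)$ from $W^{j+1+i,\infty}$ to $W^{j,\infty}$. It remains to apply $X^m-Y^m=\sum_{j<m}X^j(X-Y)Y^{m-1-j}$ to $g-g(t_n)$ and to use the chain rule.
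\end{proof}

We can now define the modified solution. Let $w^n=w_0$ for $n\le n_0$ and $w^n=w(t_n)$ for $n>n_0$. Let $Z^n=0$ for $n\le n_1$, and put
\begin{equation}\label{eq:V}
 Z^n:=\sum_{m=1}^{k-1}(D^m-\partial_t^m)G_m(t_n)\quad(n>n_1),\qquad V^n:=w^n+Z^n .
\end{equation}
Its consistency error is $\cE^n:=DV^n+\cA V^n-f(t_n)-\lambda(t_n)$.

\begin{lemma}\label{lem:Z}
Let $\omega_*$ be small enough, $n>n_1$ and $\ell=\ell(t_n)$. The following holds, with constants independent of $\omega_*$.
\begin{itemize}
\item[$(i)$] $Z^n(x)=0$ unless $(t_n,x)\in\cC$. Moreover $|Z^n|\le C\omega_nw(t_n)$, and $|\nabla^jZ^n|\le C\omega_n\ell^{2-j}$ for $j=0,1,2$.
\item[$(ii)$] $|Z^n|\le CN^{-\min(k,3)}$ in $\Omega$, and $|Z^n|\le CN^{-k}$ outside $L_n$ if $C_*$ is large enough.
\item[$(iii)$] If $n>n_1+q$, then $\cE^n-(D-\partial_t)\big((1-\chi)w\big)(t_n)$ vanishes outside $\Omega'$ and is bounded by $C\omega_n^k$. Moreover $\|\cE^n\|\le C\omega_n^kt_n^{\beta-1}$.
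\end{itemize}
\end{lemma}

\begin{proof}
We use throughout that $\ell^2t_n^{-\nu}\le C$.

$(i)$ If $Z^n(x)\ne0$, then $0<\xi(t,x)<3/4$ for some $t\in I_n$. As $\rho$ is nondecreasing, $\xi(t_n,x)>0$. As $|\partial_t\xi|\le Ct^{-\nu}$ in $\cC$, we also have $\xi(t_n,x)\le3/4+C\omega_n<1$. Monotonicity gives in addition $\xi(t,x)\le C\xi(t_n,x)$ on $I_n$. For $m\ge1$ and $j\le m+1$ we have $2m+2-j\ge2$, so
\[
 |\partial_t^jG_m(t,x)|\le C\ell^{2m+2}t_n^{-j\nu}\xi(t_n,x)^2,\qquad t\in I_n .
\]
Lemma \ref{lem:diff} with $i=1$ and (A3)$(ii)$ give $|Z^n|\le C\omega_n\ell^2\xi^2\le C\omega_nw(t_n)$. The bounds on $\nabla^jZ^n$ follow from the same lemma, because $\nabla^jG_m\in\ell^{2m+2-j}\cS_{m+1}$ for $j\le2$.

$(ii)$ Lemma \ref{lem:diff} applies to $G_m$ with any $i\le\min(k,m+2)$. Hence $|Z^n|\le C\ell^2\omega_n^{\min(k,3)}$. If $\xi(t_n,x)>C_1\omega_n$ with $C_1$ large, then $\xi(\cdot,x)>0$ on $I_n$. In this case $G_m(\cdot,x)$ is smooth on $I_n$, we may take $i=k$, and $|Z^n(x)|\le C\ell^2\omega_n^k$. Finally, \eqref{eq:kappa} implies $k\kappa<1\le2\gamma$ and $\kappa<\gamma$. So \eqref{eq:omega} gives $\ell^2\omega_n^i\le CN^{-i}$ for $i\le k$, and $C_1\omega_n\ell\le C_*/N$.

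$(iii)$ At the levels $n-q,\dots,n$ we have $V=\sum_{m=0}^{k-1}D^mG_m+R$. Since $D$ commutes with $\cA$, identity \eqref{eq:tele} also holds with $D$ in place of $\partial_t$. Subtracting the two identities, we obtain
\[
 \cE^n=\Big(\sum_{m=1}^{k-1}(D^m-\partial_t^m)H_m+(D^k-\partial_t^k)G_{k-1}+(D-\partial_t)R\Big)(t_n).
\]
The functions $H_m\in\ell^{2m}\cS_{2k}$, $G_{k-1}\in\ell^{2k}\cS_{2k}$ and $R_0\in\ell^2\cS_{k+1}$ are regular enough for Lemma \ref{lem:diff} with $i=k$. Their contributions are therefore $O(\omega_n^k)$. By (A3), $\|\partial_t^j((1-\chi)w)\|\le Ct^{\beta-1-(j-1)\nu}$ for $1\le j\le k+1$. The lemma thus bounds the remaining term in $L^2$ by $C\omega_n^kt_n^{\beta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:Z}$(i)$ we can fix $\omega_*$ so small that $|Z^n|\le\frac{1-\eta}2w^n$ for all $n$. Then $V^n\in K_n$ and $\lambda(t_n)V^n=0$. By (A2),
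\[
 V^n\ge\tfrac{1+\eta}2\,w^n\ge\eta\,\tfrac{3-\eta}2\,w^{n-1}\ge\eta V^{n-1}.
\]
Proposition \ref{prop:stab}, with $\Lambda^n=\lambda(t_n)$, gives $\tn{U-V}\le C\sum_n\tau_n\|\cE^n\|$.

Consider first the steps $n\le n_1+q$, and let $t_*=t_{n_1+q}$. By \eqref{eq:omega}, $t_*\le2^pt_{n_1}\le CN^{-1/\kappa}$. We write $\cE^n=Dw^n-w_t(t_n)+DZ^n+\cA Z^n$. Since $\delta(1)=0$, the quantity $\tau_nDw^n$ is a fixed linear combination of the last $q$ increments of $w^n$. Using \eqref{eq:ratio} and Lemma \ref{lem:Z}$(i)$, we find
\begin{align*}
 \sum_{n\le n_1+q}\tau_n\|\cE^n\|
 &\le C\int_0^{t_*}\|w_t\|\,dt+C\sum_{n\le n_1+q}\tau_nt_n^{\beta-1}+C\big(\ell(t_*)^2+t_*\big)\\
 &\le Ct_*^\beta\le CN^{-\beta/\kappa}\le CN^{-k}.
\end{align*}
For the other steps, Lemma \ref{lem:Z}$(iii)$, \eqref{eq:omega} and $\beta>k\kappa$ give
\[
 \sum_{n>n_1+q}\tau_n\|\cE^n\|\le CN^{-k}\sum_n\tau_nt_n^{\beta-k\kappa-1}\le CN^{-k}.
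\]
We have proved that
\begin{equation}\label{eq:UV}
 \tn{U-V}\le C\sum_n\tau_n\|\cE^n\|\le CN^{-k}.
\end{equation}
For $n>n_0$ the theorem follows from Lemma \ref{lem:Z}$(ii)$, since $Z^n$ is supported in $\Omega'$. For $n\le n_0$ the error is at most $Ct_{n_0}^\beta\le CN^{-p\beta}\le CN^{-k}$.
\end{proof}

\section{Application to two model problems}\label{sec:models}

\subsection{The one-phase Stefan problem}
Let $\Omega\subset\R^d$ be bounded. The temperature $\theta$ solves the heat equation in the liquid region $\Omega_t$ and vanishes outside it, and the interface advances with normal speed $|\nabla\theta|$. We consider a classical solution on $[0,T]$, in the following sense. The interface is a smooth compact hypersurface in $\Omega$ which depends smoothly on $t\in[0,T]$. The temperature is positive in the space-time liquid region and smooth on its closure, and $\nabla\theta\ne0$ on the interface. For the local existence of classical solutions see \cite{Han}.

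Duvaut's transform \cite{Duv}, $w=\int_0^t\theta$, solves \eqref{eq:w} with $\cA=-\Delta$, $f=\theta(0)-1_{\Omega\setminus\Omega_0}$ and $\lambda=1_{\Omega\setminus\Omega_t}$.

\begin{prop}
For a classical solution, the estimates of Theorem \ref{thm:main} hold whenever $p>k$.
\end{prop}

\begin{proof}
Assumptions (A1) and (A2) are clear. Let $m(x)$ be the time at which the interface passes through $x$, with $m=0$ in $\Omega_0$ and $m=T$ outside $\Omega_T$. On the closure of $\Omega_T\setminus\Omega_0$ this function is smooth and $|\nabla m|\ge c$. Take $\rho=t-m(x)$, $\ell=t/2$ and $\beta=\gamma=\nu=1$. Then $\xi=2(1-m/t)$ and $\cC=\{t/2<m<t\}$, and (A3)$(i)$ holds. On $\cC$ we have $w=\int_m^t\theta=(t-m)^2\alpha$, where $\alpha$ is smooth on the closure of $\cC$. It is positive there, because $\theta>0$ in the liquid and $\theta_t=|\nabla\theta|^2>0$ on the interface. Finally, all time derivatives of $\theta$ are bounded in the liquid, which gives (A3)$(iii)$. Condition \eqref{eq:kappa} reads $p>k$.
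\end{proof}

\subsection{The American put}
Let $v$ be the price of the put, that is, the bounded solution of \eqref{eq:1}--\eqref{eq:put} on $\R$. We use the following known facts.
\begin{itemize}
\item[(P1)] There is a decreasing function $s\in C^\infty(0,\infty)$, with $s(0+)=0$ and $s>\ln\frac r{r+a}$, such that for $t>0$ we have $v=\varphi$ if and only if $x\le s(t)$. For $t>0$ the function $v$ is $C^1$, is smooth on $\{x\ge s(t)\}$, and satisfies $v_t+\cA v=\lambda:=r1_{\{x<s(t)\}}$. It is nonincreasing and $1$-Lipschitz in $x$, and $v_t>0$ for $x>s(t)$. See \cite{Fri,JLL,CC,BX}.
\item[(P2)] $s(t)^2\sim2at|\ln t|$ as $t\to0$; see \cite{BBRS}.
\end{itemize}
We take $\Omega=(X_{\min},\infty)$ with $X_{\min}<\ln\frac r{r+a}$, so that the boundary condition $v=\varphi$ at $X_{\min}$ is exact. Here $w_0=0$, and $f=-\cA\varphi$ is the sum of $-r1_{\{x<0\}}$ and a Dirac mass of weight $a$ at the origin. The next result is proved in Appendix \ref{app}.

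\begin{prop}\label{prop:reg}
For every $\eps\in(0,\frac16)$, the put satisfies (A1), (A2) and (A3) with $\rho=x-s(t)$, $\beta=\frac34$, $\gamma=\frac12+\eps$ and $\nu=2\gamma$. Moreover $s+4\ell\le0$.
\end{prop}

\begin{theorem}\label{thm:put}
Consider the scheme \eqref{eq:scheme} for the American put, with an admissible formula of order $k\ge2$ and with $p>4k/3$.
\begin{itemize}
\item[$(i)$] The estimates of Theorem \ref{thm:main} hold, with $L_n=(s(t_n),\,s(t_n)+C_*/N]$.
\item[$(ii)$] For each compact set $J\subset(s(T),\infty)$, $\ \max_J|u^N-v(T,\cdot)|\le C_JN^{-k}$.
\item[$(iii)$] The point $s_N:=\inf\{x:\ u^N(x)>\varphi(x)\}$ satisfies $|s_N-s(T)|\le CN^{3/4-k}$.
\item[$(iv)$] If $k\ge4$, then $cN^{-3}\le\|u^N-v(T,\cdot)\|_{L^\infty(\Omega)}\le CN^{-3}$.
\end{itemize}
\end{theorem}

By $(iv)$, the loss of accuracy next to the free boundary is real. By $(i)$ and $(ii)$, it does not spread.

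\begin{proof}
For small $\eps$ we have $\kappa=2\eps+1/p<3/(4k)$, and $(i)$ follows from Theorem \ref{thm:main}. Let $e=U-V$. For $t_n\ge T/4$ we have $\tau_n\ge c/N$, so \eqref{eq:UV} gives
\begin{equation}\label{eq:sup}
 \|e^n\|_{L^\infty}\le C\|e^n\|^{1/2}|e^n|_1^{1/2}\le CN^{1/4-k}.
\end{equation}

$(ii)$ Let $\psi$ be smooth, with compact support in $\{T/2<t\le T,\ x>s(t)\}$, and equal to $1$ on $\{T\}\times J$. Near this support $V^n\ge w^n/2\ge c$. Hence $U^n>0$ there by \eqref{eq:sup}, and $De^n+\cA e^n=-\cE^n$. The function $\tilde e^n=\psi(t_n)e^n$ thus solves $D\tilde e^n+\cA\tilde e^n=\Phi^n$ in $\Omega$, where
\[
 \Phi^n=-\psi(t_n)\cE^n+\sum_j\delta_j\frac{\psi(t_{n-j})-\psi(t_n)}{\tau_n}\,e^{n-j}+[\cA,\psi(t_n)]e^n .
\]
Lemma \ref{lem:Z}$(iii)$ and \eqref{eq:UV} give $\sum_n\tau_n\|\Phi^n\|^2\le CN^{-2k}$. The coefficients are constant, so $\tilde e^n_x\in H_0^1$ solves the same equation with right-hand side $\Phi^n_x$, and $|\Phi^n_x|_{-1}\le C\|\Phi^n\|$. Lemma \ref{lem:energy} with $Q=0$ yields $\|\tilde e^N_x\|\le CN^{-k}$. Hence $|e^N|\le CN^{-k}$ on $J$, and we conclude by Lemma \ref{lem:Z}$(ii)$.

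$(iii)$ We omit the index $N$ of $U$, $V$, $e$ and $\cE$, and work in $I=(X_{\min},x_1)$ with $x_1=s(T)+\ell(T)/4$. On $I$ we have $f=-r$. By Lemmas \ref{lem:diff} and \ref{lem:Z} we also have $|\cE|\le CN^{-k}$ and $DV=v_t(T)+O(1/N)\ge-C/N$. By \eqref{eq:sup}, $|De|\le CN^{5/4-k}$. It follows that
\[
 aU''+bU'-rU\ge r/2\ \text{ in }I\cap\{U>0\},\qquad aV''+bV'-rV\ge r/2\ \text{ in }(s(T),x_1).
\]
In particular $U$ has no positive local maximum in $I$. Since $U(X_{\min})=0$ and $U(x_1)>0$, we get $I\cap\{U>0\}=(s_N,x_1)$. Integration gives $U'\ge c(x-s_N)$ on this interval, and likewise $V'\ge c(x-s(T))$ on $(s(T),x_1)$. In view of \eqref{eq:sup}, this forces $s_N\to s(T)$. We have $V'(s(T))=0$. We also have $U'(s_N)=0$, because \eqref{eq:scheme} bounds $U''$ from above by a function in $L^2(I)$. At $x_*=\max(s_N,s(T))$ we therefore obtain
\[
 c|s_N-s(T)|\le|e'(x_*)| .
\]
On $I_*=(x_*,x_*+N^{-1/2})$ we have $\cA e=-De-\cE$, so $|e''|\le C(N^{5/4-k}+|e'|)$. The claim now follows from \eqref{eq:sup} and the inequality
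\[
 \|e'\|_{L^\infty(I_*)}\le2N^{1/2}\|e\|_{L^\infty(I_*)}+N^{-1/2}\|e''\|_{L^\infty(I_*)}.
\]

$(iv)$ By \eqref{eq:sup}, $u^N-v(T)=Z^N+o(N^{-3})$ uniformly, and Lemma \ref{lem:Z}$(ii)$ gives the upper bound. The terms of \eqref{eq:V} with $m\ge2$ are $O(N^{-4})$, by Lemma \ref{lem:diff} with $i=4$. Just to the right of the free boundary $F=-r$, so \eqref{eq:Gm} gives $G_1=(x-s(t))_+^4\,g(t,x)$ with $g$ smooth and $g(t,s(t))=r/(24a^2)$. By Hopf's lemma and \eqref{eq:stefan} below, $s'(T)\ne0$. Fix $0<z<\min(1,4/\delta_0)$ and let $x=s(T)+z|s'(T)|\tau_N$. Then $G_1(t_n,x)=0$ for $n<N$, and
\[
 (D-\partial_t)G_1(T,x)=\frac r{24a^2}\,s'(T)^4z^3(\delta_0z-4)\,\tau_N^3+O(N^{-4}).
\]
This proves the lower bound.
\end{proof}

\subsection{Finite difference scheme for the American put}
Let $x_j=X_{\min}+jh$, $j\ge0$, and
\[
 (A_hu)_j:=-a\,\frac{u_{j+1}-2u_j+u_{j-1}}{h^2}-b\,\frac{u_{j+1}-u_{j-1}}{2h}+ru_j,\qquad
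 (y,z)_h:=h\sum_{j\ge1}y_jz_j .
\]
We look for square summable sequences $u^n$, with $u^n_j=\varphi(x_j)$ if $j=0$ or $n\le n_0$, such that
\begin{equation}\label{eq:fd}
 \min\big(Du_j^n+(A_hu^n)_j,\ u_j^n-\varphi(x_j)\big)=0,\qquad j\ge1,\quad n_0<n\le N .
\end{equation}
For $k=2,3$ these are the schemes of \cite{BD}, written in the variables $x$ and $(t/T)^{1/p}$ and with simpler starting values.

\begin{theorem}\label{thm:fd}
Let the formula be admissible of order $k\ge2$, and let $p>4k/3$. For all large $N$ and small $h$, with no relation between them, the solution of \eqref{eq:fd} satisfies, for $n_0<n\le N$,
\begin{align*}
 \Big(h\sum_{x_j\notin L_n}|u_j^n-v(t_n,x_j)|^2\Big)^{1/2}&\le C\big(N^{-k}+h^{3/2}\big),\\
 \|u^n-v(t_n)\|_h&\le C\big(N^{-\min(k,3)}+h^{3/2}\big).
\end{align*}
Moreover, $\max_{x_j\in J}|u_j^N-v(T,x_j)|\le C_J(N^{-k}+h^{3/2})$ for each compact set $J\subset(s(T),\infty)$.
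\end{theorem}

\begin{proof}
Let $\hat z$ denote the piecewise linear interpolant of $z$. If $y_0=0$, then
\begin{equation}\label{eq:form}
 (A_hz,y)_h=a(\hat z',\hat y')-b(\hat z',\hat y)+r(z,y)_h .
\end{equation}
Hence \eqref{eq:fd} is a coercive variational inequality for $U^n=u^n-\varphi$, with source $-A_h\varphi$. Lemma \ref{lem:energy} and Proposition \ref{prop:stab} hold for it with the norms $\|\cdot\|_h$ and $|y|_1^2=a\|\hat y'\|^2+\|y\|_h^2$, uniformly in $h$. We compare $U^n$ with the nodal values of the function $V^n$ from \eqref{eq:V}.

Define local averages $\Pi z$ by $(\Pi z,y)_h=(z,\hat y)$, and let $\cN(z):=\|z-\Pi z\|_h$. The operator $\Pi$ preserves order, is exact for affine functions, and satisfies $\|\Pi z\|_h\le\|z\|$. If $\|\cdot\|_M$ denotes the total variation of a measure on $\Omega$, Taylor's formula gives
\begin{equation}\label{eq:interp}
 \cN(z)+\|\hat z-z\|\le Ch^{3/2}\|z''\|_M,\qquad\cN(z)\le Ch^2\|z''\| .
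\end{equation}
Let $Y=V^n+\varphi=v(t_n)+Z^n$, so that $DV^n+\cA Y=\lambda(t_n)+\cE^n$. We test this equation with $\hat y$ and use \eqref{eq:form} and $(\hat Y',\hat y')=(Y',\hat y')$. At the nodes we obtain
\[
 DV^n+A_hY=\Pi\lambda(t_n)+\Pi\cE^n+(I-\Pi)(DV^n+rY)+\cF^n,\qquad
 (\cF^n,y)_h:=b(\hat Y-Y,\hat y').
\]
Proposition \ref{prop:stab} applies with $\Lambda^n=\Pi\lambda(t_n)$. The contribution of $\Pi\cE^n$ is $O(N^{-k})$ by \eqref{eq:UV}. Three terms remain.

\emph{The terms in $Y$.} We have $av_{xx}=v_t-\lambda-bv_x+rv$. By (P1) and \eqref{eq:theta}, each term on the right is bounded in $L^1(\Omega)$. With Lemma \ref{lem:Z}$(i)$ this gives $\|Y''\|_M\le C$, so $\cN(Y)+|\cF^n|_{-1}\le Ch^{3/2}$.

\emph{The time derivative.} As in the proof of Theorem \ref{thm:main},
\[
 \sum_n\tau_n\cN(DV^n)\le C\int_0^T\cN(v_t)\,dt+C\sum_n\cN(Z^n).
\]
Lemma \ref{lem:Z}$(i)$ gives $\cN(Z^n)\le Ch^{3/2}\omega_n\ell(t_n)\le Ch^{3/2}\tau_nt_n^{-\gamma}$, and the sum of these terms is $O(h^{3/2})$. By \eqref{eq:theta} and \eqref{eq:tilde}, $v_t=a\Gamma+\tilde\theta$, where $\Gamma$ is a Gaussian kernel and $\|\tilde\theta_{xx}\|_M$ is integrable in $t$. So $\tilde\theta$ contributes $O(h^{3/2})$. For $\Gamma$ we use $\cN(\Gamma)\le Ch^2t^{-5/4}$ if $t\ge h^2$, and
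\[
 \cN(\Gamma)\le\|\Gamma\|_h+\|\Gamma\|\le C(t^{-1/4}+h^{1/2}t^{-1/2})\qquad\text{if }t<h^2 .
\]
Both integrals are $O(h^{3/2})$.

\emph{The complementarity term.} We argue as in Falk's estimate \cite{Fal}. Let $x_j$ be the first node to the right of $s(t_n)$. Then $(\Lambda^n,V^n)_h=(\lambda(t_n),\hat V^n)\le2rh\,w(t_n,x_j)$. If $h<\ell(t_n)$, this is $O(h^3)$ by (A3)$(ii)$. Otherwise it is $O(h^2)$, since $w$ is Lipschitz in $x$, and the corresponding $\tau_n$ add up to at most $Ch^{1/\gamma}\le Ch$. Hence $Q\le Ch^3$.

Altogether, $e=U-V$ satisfies $\tn e\le C(N^{-k}+h^{3/2})$ in the discrete norms. The first two assertions follow from Lemma \ref{lem:Z}$(ii)$.

For $t_n\ge T/4$, the argument for \eqref{eq:sup} and the inverse inequality give
\[
 \max_j|e_j^n|\le C\min(N^{1/4},h^{-1/2})\tn e\le C(N^{1/4-k}+h).
\]
So the constraint is inactive near the support of the function $\psi$ used in the proof of Theorem \ref{thm:put}$(ii)$. There $Y$ has bounded fourth derivatives, and $|\cE^n|\le CN^{-k}$ by Lemmas \ref{lem:diff} and \ref{lem:Z}$(iii)$. Hence $De^n+A_he^n=O(N^{-k}+h^2)$ at these nodes. We repeat the proof of Theorem \ref{thm:put}$(ii)$ with $\partial_x$ replaced by the forward difference quotient, which commutes with $A_h$. This gives the last assertion.
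\end{proof}

\appendix
\section{Regularity of the American put near expiry}\label{app}

We prove Proposition \ref{prop:reg}, together with the bound \eqref{eq:tilde} used above. Let $\theta=v_t=w_t$.

\medskip
$(i)$ \emph{A Gaussian bound.} The fundamental solution of $\partial_t+\cA$ is
\[
 \Gamma(t,x)=(4\pi at)^{-1/2}\exp\Big(-rt-\frac{(x+bt)^2}{4at}\Big).
\]
By (P1), $v(t)=\Gamma(t)*\varphi+\int_0^t\Gamma(u)*\lambda(t-u)\,du$. We differentiate in $t$, and use that $-\cA\varphi+\lambda(0+)$ is a Dirac mass of weight $a$ at the origin. This gives the known representation (cf.\ \cite{GO,CC})
\begin{equation}\label{eq:theta}
 0\le\theta=a\Gamma+\tilde\theta\le a\Gamma,\qquad
 \tilde\theta(t,x):=r\int_0^t\Gamma(t-u,x-s(u))\,s'(u)\,du .
\end{equation}
In particular $\|\theta(t)\|_{L^2(\R)}\le Ct^{-1/4}$ and $\|\tilde\theta(t)\|_{L^1(\R)}\le r|s(t)|$. Assumptions (A1) and (A2) follow from (P1) and \eqref{eq:theta}.

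\medskip
$(ii)$ \emph{The speed of the boundary.} For $s(t)<x<0$ we have
\begin{equation}\label{eq:ode}
 aw_{xx}+bw_x-rw=r+\theta ,
\end{equation}
and $w=w_x=\theta=0$ at $x=s(t)$. Differentiating $w_x(t,s(t))=0$ gives
\begin{equation}\label{eq:stefan}
 a\,\theta_x(t,s(t)+)=-r\,s'(t).
\end{equation}
Fix $t_0\in(0,T]$ and consider the rectangle $[t_0/2,t_0]\times[s(t_0),s(t_0)+\sqrt{t_0}]$. By (P2), on this rectangle
\begin{equation}\label{eq:tail}
 \frac{(x+bt)^2}{4at}\ge\Big(\frac12-o(1)\Big)|\ln t_0|\qquad(t_0\to0),
\end{equation}
so that $\theta\le M_0:=Ct_0^{-\eps}$ there. By \eqref{eq:theta}, $\theta$ is a weak subsolution of $\partial_t+\cA$. It vanishes on the left side of the rectangle, because $s$ decreases. We compare it with the solution which is $0$ on that side and $M_0$ on the rest of the parabolic boundary. The boundary gradient estimate, on the scale $\sqrt{t_0}$, gives $\theta(t_0,x)\le CM_0(x-s(t_0))/\sqrt{t_0}$. With \eqref{eq:stefan} we obtain, for all $t\in(0,T]$,
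\begin{equation}\label{eq:speed}
 \theta(t,x)\le Ct^{-\gamma}(x-s(t))\quad\text{if }0\le x-s(t)\le\sqrt t,\qquad|s'(t)|\le Ct^{-\gamma}.
\end{equation}

\medskip
$(iii)$ \emph{Higher derivatives near the boundary.} By (P2) we can choose $c_1$ such that $4\ell(t)\le\min(\sqrt t,|s(t)|)$ on $(0,T]$. Let $\ell_0=\ell(t_0)$, and introduce the variables
\[
 t=t_0+\ell_0^2u,\qquad x=s(t)+\ell_0y,\qquad(u,y)\in[-1,0]\times[0,2].
\]
Here $\ell(t)\ge\ell_0/2$. By \eqref{eq:speed}, the functions $\Theta(u,y)=\theta(t,x)$ and $B(u)=\ell_0s'(t)$ are bounded uniformly in $t_0$. They satisfy
\[
 \Theta_u=a\Theta_{yy}+(b\ell_0+B)\Theta_y-r\ell_0^2\Theta,\qquad
 \Theta(u,0)=0,\qquad B=-\frac ar\,\Theta_y(\cdot,0).
\]
We use the bootstrap argument of Schaeffer \cite{Sch}, with the local $W^{2,1}_p$ and Schauder estimates up to the flat boundary $y=0$ (see \cite[Chapters IV and VII]{Lie}), shrinking the rectangle slightly at each step. Let $H^\mu$ denote here the parabolic H\"older space of order $\mu$. The $W^{2,1}_p$ estimate and the Sobolev embedding bound $\Theta_y$, and hence $B$, in $H^{1/2}$. If $B$ is bounded in $H^{j+1/2}$, then the Schauder estimate bounds $\Theta$ in $H^{j+5/2}$, and so $B$ in $H^{j+3/2}$. Thus all derivatives of $\Theta$ and $B$ are bounded on $[-\frac12,0]\times[0,1]$, uniformly in $t_0$.

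Now $\ell_0^2\partial_t=\partial_u-B\partial_y$, $\ell_0\partial_x=\partial_y$ and $\ell_0^2=c_1^2t_0^\nu$. Evaluating at $u=0$, we conclude that $\theta$ and $\xi=(x-s)/\ell$ belong to $\cS$. Since $\ell\xi_x=1$, (A3)$(i)$ holds with $\Omega'=[s(T),0]$.

Let $E$ solve $aE''+bE'-rE=0$ with $E(0)=0$ and $E'(0)=1/a$. The characteristic roots are real, so $E(z)=zE_1(z)$ with $E_1$ smooth and positive. Solving \eqref{eq:ode} by variation of constants, we find on $\cC$, with $\rho=x-s(t)$,
\[
 w=\rho^2\alpha,\qquad\alpha=\int_0^1(1-z)\,E_1\big((1-z)\rho\big)\,\big(r+\theta(t,s(t)+z\rho)\big)\,dz .
\]
In the variables $(u,y)$ the last factor is $r+\Theta(u,zy)\ge r$. Hence $\alpha\in\cS$ and $\alpha\ge c$, which is (A3)$(ii)$.

\medskip
$(iv)$ \emph{Derivatives away from the boundary.} Let $x_0>s(t_0)+\ell_0/2$. By \eqref{eq:speed}, the rectangle $P=[t_0-c\ell_0^2,t_0]\times[x_0-\ell_0/4,x_0+\ell_0/4]$ lies in $\{x>s(t)\}$ if $c$ is small. Both $\theta$ and $\tilde\theta$ solve the homogeneous equation in $P$. Interior estimates give
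\[
 |\partial_t^j\theta(t_0,x_0)|^2\le\frac{C\ell_0^{-4j}}{|P|}\iint_P\theta^2,\qquad
 |\tilde\theta_{xx}(t_0,x_0)|\le\frac{C\ell_0^{-2}}{|P|}\iint_P|\tilde\theta| .
\]
Integrating the first inequality over $x_0$ yields $\|\partial_t^j\theta(t_0)\|_{L^2(\{\xi>1/2\})}\le Ct_0^{-1/4-j\nu}$. This is (A3)$(iii)$ with $\beta=3/4$, and Proposition \ref{prop:reg} is proved.

Integrating the second inequality shows that the mass of $|\tilde\theta_{xx}(t_0)|$ on $\{\xi>1/2\}$ is at most $C\ell_0^{-2}|s(t_0)|\le Ct_0^{-1/2-3\eps}$. On $\{\xi\le1/2\}$ we write $\tilde\theta=\theta-a\Gamma$. There the mass of $|\theta_{xx}|$, including its atom at $s(t_0)$, is at most $C/\ell_0$, because $\theta\in\cS$. The mass of $|\Gamma_{xx}|$ is a Gaussian tail, and by \eqref{eq:tail} it is at most $Ct_0^{-1/2-\eps}$. Therefore
\begin{equation}\label{eq:tilde}
 \|\tilde\theta_{xx}(t)\|_M\le Ct^{-1/2-3\eps},
\end{equation}
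which is integrable on $(0,T)$ since $\eps<1/6$. \qed

\begin{thebibliography}{99}
\bibitem{WFV} H.~Windcliff, P.~A. Forsyth, and K.~R. Vetzal. Shout options: a framework for pricing contracts which can be modified by the investor. {\em J. Comput. Appl. Math.}, 134:213--241, 2001.
\end{thebibliography}

\end{document}
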